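\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\D}{\mathrm{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pa}{\mathcal{P}}

\title{The First Order Definability of Graphs:\\
The Exact Worst Case and Bounds below $n/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For non-isomorphic graphs $G$ and $G'$, let $\D(G,G')$ be the least quantifier
rank of a first order sentence that holds on exactly one of them. Pikhurko,
Veith, and Verbitsky proved that $\D(G,G')\le(n+3)/2$ if both graphs have order
$n$, and asked for the exact maximum. We show that it is $\lfloor n/2\rfloor+1$
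for every $n\ge2$, and that one quantifier alternation suffices.

Let $\D(G)$ be the least quantifier rank of a sentence defining $G$, and let
$\mu(G)$ be the largest number of disjoint vertex tuples any two of which can be
exchanged by an automorphism that moves nothing else. We prove that
\[
\mu(G)+1\le\D(G)\le\max\{\mu(G)+O(1),\ n/8+o(n)\}.
\]
With counting quantifiers, rank $n/8+o(n)$ suffices for every graph. Hence the
Weisfeiler-Lehman dimension of an $n$-vertex graph is at most $n/8+o(n)$. The
best previous bound, due to Schneider and Schweitzer, was $3n/20+o(n)$.
\end{abstract}

\section{Introduction}

We consider first order sentences about graphs in the language of adjacency and
equality. Given non-isomorphic graphs $G$ and $G'$, we write $\D(G,G')$ for the
least quantifier rank of a sentence true on $G$ and false on $G'$. If only one
quantifier alternation is allowed, we write $\D_1(G,G')$. The order of $G$ is
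denoted by $n$.

Pikhurko, Veith, and Verbitsky \cite{PVV} proved that $\D_1(G,G')\le(n+3)/2$ for
graphs of the same order, and exhibited pairs with
$\D(G,G')=\lfloor n/2\rfloor+1$. For odd $n$ this leaves two candidates for the
maximum. The first of their open questions asks which one is correct. We answer
it for all $n$.

\begin{theorem}\label{t:exact}
Any two non-isomorphic graphs $G$ and $G'$ of order $n$ satisfy
\[
\D(G,G')\le\D_1(G,G')\le\lfloor n/2\rfloor+1 .
\]
For every $n\ge2$ there is a pair for which both inequalities are equalities.
\end{theorem}

Our second aim is to find out which graphs need a large rank, and to lower the
factor $1/2$ for all other graphs. A sentence \emph{defines} $G$ if it is true
precisely on the graphs isomorphic to $G$. Let $\D(G)$ be the least rank of such
a sentence. Two vertices are \emph{similar} if their transposition is an
automorphism. By the dichotomy theorem of \cite{PVV}, either $\D(G)\le(n+5)/2$,
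or $\D(G)$ exceeds the size of the largest similarity class by at most 2. Below
$n/2$ similarity is no longer the only obstacle, as a perfect matching shows. We
therefore pass from vertices to tuples.

\begin{definition}
A \emph{clone family} of \emph{length} $m$ and \emph{width} $b\ge1$ in $G$
consists of $m$ disjoint $b$-tuples of distinct vertices, called \emph{blocks},
with the following property. Exchanging any two blocks coordinatewise, while
fixing all other vertices, is an automorphism of $G$. The maximum length of a
clone family is denoted by $\mu(G)$.
\end{definition}

\begin{theorem}\label{t:def}
For every graph $G$,
\[
\mu(G)+1\le\D(G)\le\max\{\mu(G)+O(1),\ n/8+o(n)\}.
\]
\end{theorem}

Throughout the paper the constants in $O(\cdot)$ are absolute, and $o(n)$ stands
for $O(n\log\log n/\log n)$. Thus the threshold of the dichotomy drops from $n/2$
to $n/8+o(n)$, in the direction asked for in Question~2 of \cite{PVV}. Above the
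new threshold, $\D(G)$ is determined up to an additive constant. Unlike
\cite{PVV}, we do not compute it exactly there, and we do not control the number
of alternations.

For graphs of the same order we obtain a stability version of
Theorem~\ref{t:exact}. Let $\sigma_2(G)$ be the size of the second largest
similarity class of $G$, or 0 if there is only one class.

\begin{theorem}\label{t:stab}
If $G$ and $G'$ are non-isomorphic graphs of order $n$, then
\[
\D(G,G')\le\max\{\sigma_2(G),\ n/3\}+O(1).
\]
If $G$ has no two similar vertices, then $\D(G,G')\le n/4+O(1)$. Neither $1/3$
nor $1/4$ can be decreased.
\end{theorem}

Clone families cease to matter if \emph{counting quantifiers} $\exists^{\ge m}$
are available, each adding 1 to the rank. Let $\D_\#(G)$ be the analog of $\D(G)$
for this logic.

\begin{theorem}\label{t:wl}
For every graph $G$ we have $\D_\#(G)\le n/8+o(n)$. Consequently, the
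Weisfeiler-Lehman dimension of $G$ is at most $n/8+o(n)$.
\end{theorem}

We do not claim that the constant $1/8$ is optimal.

\subsubsection*{Previous work}

To our knowledge, the general bounds of \cite{PVV} for the logic without counting
have not been improved before; see the survey \cite{PV}. For the
Weisfeiler-Lehman dimension, Cai, F\"urer, and Immerman \cite{CFI} proved a
linear lower bound. The upper bound of $(n+1)/2$ from \cite{PVV} was lowered to
$n/4+o(n)$ by Kiefer and Neuen \cite{KN}, and to $3n/20+o(n)$ by Schneider and
Schweitzer \cite{SS}. The latter paper also gives a lower bound of
$0.0105n-o(n)$, and an upper bound of $n/20+o(n)$ for graphs with color classes
of size at most 7. These results count variables. Theorem~\ref{t:wl} bounds the
quantifier rank, which is a stronger kind of statement.

We use several ideas from these sources. The greedy choice of vertices in
Section~\ref{s:dist} and the first assertion of Lemma~\ref{l:term} come from
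\cite{PVV}. The tree used at the end of that section is the one from the standard
proof of Bondy's theorem \cite{Bon}. Combining individualization with flips and
with splitting into components follows \cite{KN}. Reducing degrees by
individualization goes back to Zemlyachenko \cite{ZKT}. Section~\ref{s:cells} is
closest to \cite{SS}, where one also removes redundant color classes, studies the
graph of non-trivial connections between classes, and measures progress by a
potential. Our choice of potential avoids the classification of small classes
carried out there. A second potential lets us charge all color refinement to the
error term.

\subsubsection*{Organization of the paper}

Section~\ref{s:prel} collects the logical tools. Theorem~\ref{t:exact} is proved
in Section~\ref{s:dist}, independently of what follows. The constant $1/8$ arises
in Section~\ref{s:cells}, for structures with small color classes.
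Section~\ref{s:def} reduces arbitrary graphs to such structures and proves
Theorems \ref{t:def} and~\ref{t:stab}. Section~\ref{s:deg} treats graphs of
bounded degree, Section~\ref{s:wl} completes the proof of Theorem~\ref{t:wl}, and
Section~\ref{s:open} contains open questions.

\section{Preliminaries}\label{s:prel}

\subsection{Structures}

All structures are finite and have finitely many relations, each of arity at most
2. A \emph{colored graph} is a graph whose vertices are partitioned by unary
relations. Its automorphisms preserve colors, and $\mu$ is defined accordingly.
The neighborhood of a vertex $v$ is $\Gamma(v)$. We write $E(u,v)=1$ for adjacent
vertices and $E(u,v)=0$ otherwise. A vertex set is \emph{homogeneous} if it is a
clique or is independent. A pair of disjoint sets is \emph{homogeneous} if all
or none of the edges between them are present.

\subsection{Logic and games}

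The parameters $\D$ and $\D_\#$ extend to structures. A sentence
\emph{identifies} a structure $S$ if it defines $S$ among the structures of the
same order. We use the following standard facts; see \cite[Section~2]{PVV}.
\begin{itemize}
\item $\D(S,S')$ is the least $r$ such that Spoiler wins the $r$-round
Ehrenfeucht game on $S$ and $S'$. In each round he selects an element of one
structure, and Duplicator replies in the other. She loses as soon as the selected
pairs fail to form a partial isomorphism.
\item $\D_1(S,S')$ has the same description if Spoiler may switch between the
structures at most once.
\item $\D(S)=\max_{S'\not\cong S}\D(S,S')$, and $2\le\D(S)\le|S|+1$ for non-empty
$S$.
\item In graphs, ``the distance between $x$ and $y$ is at most $d$'' is
expressible with rank $\lceil\log_2d\rceil$.
\end{itemize}

\begin{lemma}\label{l:trans}
Let $S$ and $T$ be structures on the same universe, and let $X$ be a set of
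elements. Suppose that each relation of $T$ is definable in $S$ by a formula of
rank at most $j$ with parameters from $X$, and that each relation of $S$ is
definable in $T$ without quantifiers or parameters. If $T$ is defined
(identified) by a sentence of rank at most $r$, where $r\ge2$, then $S$ is
defined (identified) by a sentence of rank at most $|X|+j+r$. The same holds with
counting quantifiers.
\end{lemma}

\begin{proof}
Take the conjunction of the given sentence and the rank 2 sentence stating that
the relations of $S$ agree with their quantifier-free definitions. Replace each
relation of $T$ by its defining formula, and quantify the parameters
existentially. In any model $S'$ (of the appropriate order), some choice of the
parameters yields a copy of $T$. The relations of $S'$ are recovered from this
copy in the same way as those of $S$ from $T$. Hence $S'\cong S$.
\end{proof}

\section{Distinguishing non-isomorphic graphs}\label{s:dist}

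In this section $G$ and $G'$ are non-isomorphic graphs of order $n$, and Spoiler
switches between them at most once.

\subsection{Spoiler's preliminaries}

Let $X\subsetneq V(G)$. The \emph{trace} of a vertex $v\notin X$ is
$\Gamma(v)\cap X$. Let $\C(X)$ be the partition of $V(G)\setminus X$ by traces,
and let $Y=Y(X)$ be the union of its one-element classes. The other classes are
called \emph{large}. Put
\[
\delta(X)=n-|X|-|\C(X)|=\sum_{C\in\C(X)}(|C|-1).
\]
A vertex $v$ \emph{splits} $C$ if $C\setminus\{v\}$ contains both a neighbor and
a non-neighbor of $v$. We call $X$ \emph{terminal} if no vertex of a large class
splits any class. In that case every large class and every pair of large classes
is homogeneous. If $X$ is not terminal, then adding a suitable vertex increases
$|\C(X)|$ and so decreases $\delta(X)$ by at least 2. Therefore
\begin{equation}\label{e:greedy}
\text{every $X$ lies in a terminal set $Z$ with }
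|Z|+\delta(Z)/2\le|X|+\delta(X)/2.
\end{equation}

Suppose that Spoiler has selected the vertices of $X$ and Duplicator has replied
with $X'\subset V(G')$. The position $(X,X')$ is \emph{safe} if she has not lost
and he cannot force a win within two further rounds. In a safe position the
following properties hold.

\begin{enumerate}
\item[(S1)] Equality of traces gives a bijection $C\mapsto C'$ from $\C(X)$ to
$\C(X')$ that takes large classes exactly to large classes. The resulting
bijection from $X\cup Y(X)$ to $X'\cup Y(X')$ is a partial isomorphism. In
particular, $\delta(X')=\delta(X)$.
\end{enumerate}
Indeed, Duplicator must always preserve traces, so any violation is exposed by at
most two moves in one graph. We identify $Y(X)$ with $Y(X')$, and define the
\emph{label} of a vertex in a large class to be its set of neighbors in $Y$. If
Duplicator ever fails to preserve a label, Spoiler wins in the next round by
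selecting a vertex of $Y$, without switching. This gives (S2) below.
\begin{enumerate}
\item[(S2)] The same labels occur in a large class $C$ and in $C'$.
\item[(S3)] If a large class, or a pair of large classes, is homogeneous in $G$,
then its counterpart in $G'$ is homogeneous of the same kind.
\item[(S4)] Each vertex $v$ of a large class has a \emph{partner} $v'$ in the
corresponding class with the same label and the following property. For each
$C\in\C(X)$, the vertex $v$ has a neighbor (non-neighbor) in $C\setminus\{v\}$
iff $v'$ has one in $C'\setminus\{v'\}$.
\end{enumerate}
If (S3) fails, Spoiler selects an offending pair in $G'$. If (S4) fails, he
selects $v$ and then wins with one move in the appropriate graph.

\subsection{Spoiler's strategy}

\begin{lemma}\label{l:term}
Let $X$ be terminal and $\delta=\delta(X)$. From any position $(X,X')$ Spoiler
wins within $\delta/2+2$ further rounds. Suppose that $\delta=2k$ for an integer
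$k\ge1$ and that he cannot win within $k+1$ further rounds. Then the position is
safe and has the following form.
\begin{enumerate}
\item[$(*)$] There is only one large class $C$. It is homogeneous and carries
exactly two labels. One label occurs $k+1$ times in $C$ and $k$ times in $C'$,
and the other occurs $k$ times in $C$ and $k+1$ times in $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the position is safe.

\emph{Case 1: Some corresponding classes differ in size.}
Since the orders are equal, there are classes with $|C_1|>|C_1'|$ and
$|C_2|<|C_2'|$. Let $\ell=\min\{|C_1'|,|C_2|\}$. Then
$\delta\ge|C_1|+|C_2|-2\ge2\ell-1$. Spoiler wins by selecting
$\ell+1\le(\delta+3)/2$ vertices in $C_1$ or in $C_2'$. If $\delta=2k$, this takes
at most $k+1$ rounds.

\emph{Case 2: Corresponding classes have equal sizes.}
If each label occurred equally often in each large $C$ and in $C'$, then (S1) and
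(S3) would give $G\cong G'$. So for some $C$ there are two labels, carried by
sets $C_1,C_2\subseteq C$ and $C_1',C_2'\subseteq C'$, with $|C_1|>|C_1'|$ and
$|C_2|<|C_2'|$. With $\ell=\min\{|C_1'|,|C_2|\}$ we have
\[
\delta\ge|C|-1\ge|C_1|+|C_2|-1\ge|C_1'|+|C_2|\ge2\ell.
\]
Spoiler selects $\ell+1$ vertices in $C_1$ or in $C_2'$. Duplicator has to violate
a trace or a label, so he wins within $\ell+2\le\delta/2+2$ rounds. If
$\delta=2k$ and $\ell+2>k+1$, then all the displayed inequalities are equalities.
This is $(*)$.
\end{proof}

Call $X$ \emph{matched} if it has exactly two large classes, both of size 2, and
the edges between them form a perfect matching.

\begin{lemma}\label{l:two}
Suppose that $\delta(X)=2$, that $X$ is not terminal, and that $(X,X')$ is safe.
Then $X$ is matched. If $X'$ is matched as well, then each large class of $X$ is
split by a vertex of $Y$.
\end{lemma}

\begin{proof}
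There is either one large class of size 3 or two of size 2. By (S1), the same
alternative holds for $X'$. We may complement both graphs whenever convenient.

Suppose that there is one large class $C$. It is not homogeneous, so we may assume
that it spans exactly one edge. By (S4), so does $C'$, and the isolated vertices
of $C$ and $C'$ have the same label. Suppose that some label occurs at an end of
one of the two edges but at neither end of the other. Then Spoiler selects that
end, and wins by selecting in the same graph either the other end or a vertex of
$Y$. So the two edges carry the same labels and $G\cong G'$, a contradiction.

Now let $A$ and $B$ be the large classes. The pair $A,B$ is not homogeneous. By
(S2) and (S3), each of the two classes has the same multiset of labels and the
same inner adjacency as its counterpart. If $X$ is not matched, then up to
complementation and renaming there are two possibilities.
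\begin{itemize}
\item There is a single edge between $A$ and $B$. Partners have equally many
neighbors in the opposite class. So mapping the four vertices to their partners
extends the map of (S1) to an isomorphism.
\item One vertex of $A$ is adjacent to both vertices of $B$, and the other to
neither. Map the vertices of $A$ to their partners, and map $B$ onto $B'$
preserving labels. This again gives an isomorphism.
\end{itemize}
Hence $X$ is matched. Finally, suppose that $X'$ is matched and, say, the two
vertices of $A$ have the same label. Then a label-preserving bijection $B\to B'$
extends along the matchings to an isomorphism from $G$ to $G'$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
The lower bound is the example from \cite[Section 2.3]{PVV}: each of the pairs
\[
K_m\sqcup\overline{K_m},\ K_{m+1}\sqcup\overline{K_{m-1}}
\qquad\text{and}\qquad
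K_{m+1}\sqcup\overline{K_m},\ K_m\sqcup\overline{K_{m+1}}
\]
requires rank $m+1$.

By \eqref{e:greedy} and Lemma~\ref{l:term}, every proper vertex subset $X$ of
either graph satisfies
\begin{equation}\label{e:all}
\D_1(G,G')\le|X|+\delta(X)/2+2=(n+|X|-|\C(X)|+4)/2.
\end{equation}
With $X=\emptyset$ this settles the case of even $n$. Let $n\ge3$ be odd, and
assume for a contradiction that $\D_1(G,G')\ge(n+3)/2$. Then \eqref{e:all} gives
\begin{equation}\label{e:vc}
|\C(X)|\le|X|+1\quad\text{for every $X$ in either graph.}
\end{equation}

Consider the sets $X$, in either graph, with $|\C(X)|=|X|+1$ and $\delta(X)\ge2$.
The empty set is one of them. Call those of maximum size \emph{optimal}. All
optimal sets have the same even value $\delta=n-1-2|X|$, which we write as $2k$.
If $k\ge2$, they are terminal by maximality and \eqref{e:vc}.

Let Spoiler begin with an optimal set $X$. Since $|X|+k+1=(n+1)/2$, Duplicator has
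a reply $X'$ after which he cannot win within $k+1$ rounds. This position is safe,
so $X'$ is optimal too. By Lemmas \ref{l:term} and \ref{l:two}, either $(*)$
holds or $X$ is matched. This applies to optimal sets in both graphs.

\begin{claim}
No optimal set is matched.
\end{claim}

Suppose that $X$ is matched, with large classes $A=\{a_1,a_2\}$ and
$B=\{b_1,b_2\}$ and with edges $a_1b_1$ and $a_2b_2$. The optimal set $X'$ has two
large classes, so it is also matched. By Lemma~\ref{l:two}, both $A$ and $B$ are
split by vertices of $Y$.

The vertices $b_1$ and $b_2$ have traces $\{a_1\}$ and $\{a_2\}$ on $A$. Every
vertex of $X$ has trace $\emptyset$ or $A$ on $A$, and by \eqref{e:vc} only one of
these two can occur. So $A$ is joined either to all of $X$ or to none of it, and
the same is true of $B$. As the two classes are distinct, we may assume that $A$
is joined to all of $X$ and $B$ to none.

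Let $y\in Y$ split $A$. Since $y\notin B$, it has a neighbor $x\in X$. Choose $i$
with $E(y,a_i)\ne E(a_1,a_2)$. On the set $\{x,a_i\}$, the vertices $b_1$ and
$b_2$ realize both traces that omit $x$, while $y$ and $a_{3-i}$ realize both
traces that contain $x$. This contradicts \eqref{e:vc} and proves the claim.

\medskip
Consequently, \emph{every optimal set has exactly one large class, which is
homogeneous and has $2k+1$ vertices}. Take a position $(X,X')$ of the form $(*)$.
Complementing both graphs if necessary, assume that $C$ and $C'$ are independent.
Let $y\in Y$ belong to exactly one of the two labels. In one of the graphs, $y$
has $k+1$ non-neighbors and $k$ neighbors in the large class. From now on we work
only in that graph, and we may assume that it is $G$. Let $C_0$ be the set of
these $k+1$ non-neighbors.

For each $x\in X$, inequality \eqref{e:vc} applied to $X\setminus\{x\}$ shows that
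the traces of some two classes of $\C(X)$ differ exactly in $x$. Join one such
pair of classes by an edge marked $x$. The marks are distinct, so these $|X|$
edges contain no cycle. Hence they form a tree on the $|X|+1$ classes. The traces
of any two classes differ exactly in the marks on the path between them.

Let $x$ be the mark of the first edge on the path from $\{y\}$ to $C$. Then
\begin{equation}\label{e:sep}
E(x,y)\ne E(x,c)\quad\text{for all }c\in C.
\end{equation}
The $|X|$ classes other than $\{y\}$ still have distinct traces on
$X\setminus\{x\}$, and $y$ splits $C$. So the set
$X^*=(X\setminus\{x\})\cup\{y\}$ has at least $|X|+1$ classes, and by
\eqref{e:vc} it is optimal. Its large class $C^*$ contains $C_0$ and is contained
in $C_0\cup\{x\}$. Since $|C^*|=2k+1>|C_0|$, we have $C^*=C_0\cup\{x\}$.

The set $C^*$ is homogeneous, and $C_0$ is an independent set of at least two
vertices. So $x$ has no neighbor in $C_0$. Moreover, $x$ has the same trace on
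$X^*$ as the vertices of $C_0$, so $x$ is not adjacent to $y$. This contradicts
\eqref{e:sep}.
\end{proof}

\section{Defining structures with small cells}\label{s:cells}

\subsection{Definitions and notation}

A \emph{configuration} $S$ is a non-empty set of points with a coloring $\chi$ of
all ordered pairs. Each color is regarded as a binary relation. We require that
$\chi(u,v)$ determines $\chi(v,u)$, $\chi(u,u)$, $\chi(v,v)$, and whether $u=v$.
Whenever we define a new coloring, we tacitly append these data to each color. A
\emph{cell} is a maximal set of points $u$ with the same color $\chi(u,u)$. Each
color thus occurs on only one product $F\times F'$ of cells.

\begin{theorem}\label{t:cells}
If a configuration $S$ has $N$ points and all its cells have at most $h$ points,
then $\D(S)\le N/8+O(h\sqrt N)$.
\end{theorem}

We simplify $S$ by three operations. We say that an operation producing $T$
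\emph{costs} $c$ if $\D(S)\le c+\D(T)$.

\emph{Individualization} of a point $x$ appends $\chi(x,u)$ and $\chi(x,v)$ to the
color of each pair $(u,v)$. By Lemma~\ref{l:trans}, it costs 1.

\emph{Refinement} appends to the color of $(u,v)$, for all colors $\alpha$ and
$\beta$, the number of points $z$ with $\chi(u,z)=\alpha$ and $\chi(z,v)=\beta$.
These points lie in one cell, so there are at most $h$ of them. By
Lemma~\ref{l:trans}, refinement costs $h+1$.

A cell $F$ with $|F|\ge2$ is \emph{dominated} by another cell $F^*$ if some color
is the graph of a map from $F^*$ onto $F$. The third operation, \emph{deletion},
is given by the next lemma.

\begin{lemma}\label{l:del}
Let $\mathcal R$ be a set of cells, each dominated by a cell outside
$\mathcal R$. Let $U$ be the union of the cells outside $\mathcal R$. Then there
is a configuration $T$ on $U$ whose coloring refines the restriction of $\chi$
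and which satisfies $\D(S)\le\D(T)+2$.
\end{lemma}

\begin{proof}
For each $F\in\mathcal R$, fix a surjection $\pi_F\colon F^*\to F$ given by a
color, where $F^*\notin\mathcal R$. Let $\Pi$ consist of these maps and the
identity of $U$. In $T$, color $(u,v)$ by the list of all $\chi(\pi u,\pi'v)$,
where $\pi,\pi'\in\Pi$ are defined at $u$ and $v$ respectively. Each new color is
definable in $S$ with rank 2.

Take a sentence of rank $\D(T)$ defining $T$, relativize it to $U$, and substitute
these definitions. Add a sentence of rank 3 saying that the atomic type of every
pair occurs in $S$, and that the color of each $\pi_F$ is the graph of a map from
$F^*$ onto $F$.

In any model we obtain corresponding maps $\pi'_F$ and a bijection
$\phi\colon U\to U'$ preserving the new colors. Extend it by
$\phi(\pi_Fu)=\pi'_F\phi(u)$. Since colors determine equality, the extension is
well defined and injective. It is surjective because the maps $\pi'_F$ are, and it
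preserves $\chi$ by construction.
\end{proof}

A cell is \emph{plain} if at most one color occurs on its pairs of distinct
points. A cell is \emph{stable} if refinement does not split it and, in case it is
plain, leaves it plain. A cell is \emph{good} if it is stable and not dominated.
Two distinct cells $F$ and $F'$ are \emph{linked} if $\chi$ is not constant on
$F\times F'$.

\subsection{A cell with three links}

Define
\[
w(s)=\begin{cases}0&\text{if }s\le3,\\ s-2&\text{if }s\ge4,\end{cases}
\qquad w(S)=\sum_{F}w(|F|),
\]
where $F$ ranges over the cells of $S$. We have $w(s)\le s-1$ for $s\ge1$ and
$w(s)\le s-2$ for $s\ge2$. It follows that $w(s)+w(t)\le w(s+t)$. Hence splitting
cells never increases the weight $w(S)$.

\begin{lemma}\label{l:gain}
Suppose that a good cell $F$ is linked to three good cells. Then for some
$j\in\{1,2\}$ there are $j$ points whose individualization decreases $w(S)$ by at
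least $8j$.
\end{lemma}

\begin{proof}
Let $F'$ be any of the three cells, and let $\alpha$ be a color occurring on
$F\times F'$. By stability, each point of $F$ is joined in color $\alpha$ to the
same number $r_\alpha$ of points of $F'$. Likewise, each point of $F'$ is joined in
this color to the same number $k_\alpha$ of points of $F$. At least two colors
occur, so both cells have at least two points. If $r_\alpha=1$, then $F'$ is
dominated by $F$. If $k_\alpha=1$, then $F$ is dominated by $F'$. Therefore
$r_\alpha,k_\alpha\ge2$, and both cells have at least four points.

Thus individualizing any $x\in F$ splits $F'$ into at least two parts with at least
two points each. This decreases the weight of $F'$ by at least 2, and that of the
three cells together by at least 6. Let $s=|F|$.

\emph{Case 1: $s=4$.} The weight of $F$ drops from 2 to 0, so the total gain is at
least 8.

\emph{Case 2: $F$ is not plain.} By stability, $x$ is joined to $F\setminus\{x\}$
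in at least two colors. So $F\setminus\{x\}$ splits at least into two non-empty
parts, one of which has at least two points. Their total weight is at most
$(s-1)-3=w(s)-2$. Again the gain is at least 8.

\emph{Case 3: $F$ is plain and $s\ge5$.} Individualize two distinct points
$x,y\in F$. The weight of $F$ drops by at least $w(s)-w(s-2)\ge2$. We claim that
the weight of each $F'$ drops by at least 5, which gives a total gain of at least
17.

Choose $\alpha$ with the smallest $k=k_\alpha$, so that $2\le k\le s/2$. Divide
$F'$ into four parts, according to whether a point is joined in color $\alpha$ to
both $x$ and $y$, to $x$ only, to $y$ only, or to neither. Since $F$ stays plain
under refinement, the size of the first part does not depend on the pair $(x,y)$.
Hence neither do the other three sizes. Counting over all pairs shows that the
four sizes are proportional to
\[
k(k-1),\qquad k(s-k),\qquad k(s-k),\qquad (s-k)(s-k-1).
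\]
So the first part is non-empty. The second and third are strictly larger than the
first, and the fourth is at least as large as the first.

Suppose that the fourth part is a single point. Then so is the first, and $s=2k$.
The second part then has size $k/(k-1)$, which forces $k=2$ and $s=4$, contrary to
assumption. Hence three of the parts have at least two points, and the four parts
have total weight at most $|F'|-7=w(|F'|)-5$.
\end{proof}

\subsection{Paths and cycles of cells}

\begin{lemma}\label{l:paths}
Let $S$ have at most $N$ points and cells of size at most $h$. Suppose that, after
$t$ cells are discarded, each remaining cell is linked to at most two remaining
cells. Then $\D(S)\le h(t+\log_2N+2)$.
\end{lemma}

\begin{proof}
Let $S'\not\cong S$. Unless Spoiler wins within $h+1$ rounds, $S'$ has the same
atomic types of pairs as $S$, and corresponding cells have the same size. In
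particular, a pair of unlinked cells carries the same single color in both
structures.

Spoiler selects whole cells of $S$, starting with the $t$ discarded ones. The links
between the unselected cells form paths and cycles. While Duplicator has not lost,
call such a component \emph{faulty} if the current partial isomorphism does not
extend to its points. Extensions to different components are always compatible.
So a faulty component exists, as $S\not\cong S'$. For the same reason, after
Spoiler selects a cell of a faulty component, either he has won or some component
of what remains of it is faulty.

With one cell he turns a cycle into a path, and after that he always selects a
middle cell. After at most $\log_2N+2$ cells nothing remains, so he has won.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cells}]
We use a second potential $\psi(S)=\sum_F\psi(F)$, where $\psi(F)=2|F|-2$ if $F$ is
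plain and $\psi(F)=2|F|-3$ otherwise. Then $0\le\psi(S)\le2N$, and $\psi(F)\ge1$
whenever $|F|\ge2$. Splitting a cell, or making a plain cell non-plain, decreases
$\psi$ by at least 1. None of our three operations increases $w$, $\psi$, or the
maximum size of a cell.

Keeping $N$ equal to the original number of points, apply the following steps for
as long as any of them is possible.
\begin{enumerate}
\item If at least $\sqrt N$ cells are not stable, refine.
\item If at least $3\sqrt N$ cells are dominated, delete at least $\sqrt N$ of
them. To see that Lemma~\ref{l:del} permits this, draw one arrow from each
dominated cell to a cell dominating it. A loopless digraph with out-degrees at
most 1 is 3-colorable. Take for $\mathcal R$ the largest monochromatic set of
dominated cells.
\item If individualizing $j\in\{1,2\}$ points decreases $w$ by at least $8j$,
individualize them.
\end{enumerate}
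Steps 1 and 2 decrease $\psi$ by at least $\sqrt N$. So they are applied at most
$2\sqrt N$ times, at a cost of at most $h+1$ each. Initially $w(S)\le N$, so all
applications of Step 3 together cost at most $N/8$.

In the final configuration fewer than $4\sqrt N$ cells are not good. By
Lemma~\ref{l:gain}, each good cell is linked to at most two good cells. By
Lemma~\ref{l:paths}, this configuration is definable with rank $O(h\sqrt N)$.
\end{proof}

\section{Defining a graph}\label{s:def}

\subsection{Flips and components}

Let $G$ be a colored graph and $X\subseteq V(G)$. Let $\Pa(X)$ be the partition of
$V(G)$ in which the vertices of $X$ are singletons and the other vertices are
grouped by color and trace on $X$. A \emph{flip of $G$ over $X$} is a colored graph
$H$ on $V(G)$ with color classes $\Pa(X)$ such that, between any two classes and
inside any class, $H$ coincides either with $G$ or with $\overline G$.

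Lemma~\ref{l:trans} applies to $G$ and $H$ with $j=0$. Every automorphism of $H$ is
an automorphism of $G$, so $\mu(H)\le\mu(G)$. If we delete from a flip all edges
meeting $X$, the result is still a flip.

\begin{lemma}\label{l:sparse}
Let $G$ be a colored graph of order at most $n$, and let $L\ge1$ be an integer.
Then $G$ has a flip of maximum degree at most $4L^3$ over a set of at most $3n/L$
vertices.
\end{lemma}

\begin{proof}
Give a class of size $s$ the potential $s-1+\max\{s-L,0\}$. The total potential of
any partition is at most $2n$. Splitting a class in two decreases it by at least 1,
and by more than $L$ if both parts have at least $L$ vertices. Starting with the
empty set, add vertices to $X$ as long as some vertex decreases the potential of
$\Pa(X)$ by at least $L$. At the end $|X|\le2n/L$.

For a vertex $v$ and a class $C\in\Pa(X)$, put
$g(v,C)=\min\{|C\cap\Gamma(v)|,|C\setminus\Gamma(v)|\}$. For each $v$, fewer than
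$L$ of these numbers are non-zero, and each is smaller than $L$. So
$\sum_Cg(v,C)\le L^2$.

For classes $C$ and $C'$, possibly equal, let $e(C,C')$ be the number of
occurrences of the less frequent value of $E$ on $C\times C'$. Choose $u,u'\in C$
and $v,v'\in C'$ uniformly and independently. Then
\begin{align*}
\frac{e(C,C')}{|C||C'|}
&\le\Pr[E(u,v)\ne E(u',v')]\\
&\le\Pr[E(u,v)\ne E(u,v')]+\Pr[E(u,v')\ne E(u',v')]\\
&\le\frac{2}{|C||C'|}\Big(\sum_{a\in C}g(a,C')+\sum_{a\in C'}g(a,C)\Big).
\end{align*}
Hence the sum of $e(C,C')$ over all ordered pairs of classes is at most $4L^2n$.

Complement the adjacency between $C$ and $C'$ whenever 1 is the more frequent
value. The resulting flip has degree sum at most $4L^2n$, so at most $n/L$ vertices
have degree above $4L^3$. Add these vertices to $X$, refine the colors accordingly,
and delete all edges meeting $X$.
\end{proof}

\begin{lemma}\label{l:comp}
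Let $K$ be a connected colored graph, and put
$r=\D(K)+\lceil\log_2|K|\rceil$. In colored graphs, ``the component of $x$ is
isomorphic to $K$'' is expressible with rank $r$. The statement ``exactly $m$
components are isomorphic to $K$'' is expressible with rank $r+m+1$, and with rank
$r+1$ if counting quantifiers are allowed.
\end{lemma}

\begin{proof}
Relativize a sentence defining $K$ to the ball of radius $|K|$ around $x$. If this
ball has only $|K|$ vertices, it is the whole component. So we obtain a formula
$\kappa(x)$ as required. Now say that there are $m$, but not $m+1$, vertices that
satisfy $\kappa$ and lie at pairwise distances greater than $|K|$. With counting,
say that exactly $m|K|$ vertices satisfy $\kappa$.
\end{proof}

\subsection{The asymptotic bound}

\begin{proposition}\label{p:asym}
Every non-empty colored graph $G$ of order at most $n$ satisfies
\[
\D(G)\le\max\{\mu(G),n/8\}+o(n)\qquad\text{and}\qquad\D_\#(G)\le n/8+o(n).
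\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Put
\[
L=\left\lfloor\frac{\log_2n}{30\log_2\log_2n}\right\rfloor,
\qquad h=(4L^3)^{2L+1}\le n^{1/4}.
\]
Let $H$ be the flip given by Lemma~\ref{l:sparse}. By Lemma~\ref{l:trans}, it
suffices to prove the two bounds for $H$.

Let $K$ be a component of $H$, and let $m$ be the number of components isomorphic
to it. These components form a clone family, so $m\le\mu(H)\le\mu(G)$. If
$|K|\le\sqrt n$, then $\D(K)\le\sqrt n+1$.

Suppose that $|K|>\sqrt n$, in which case $m<\sqrt n$. Take a maximal set
$Z\subseteq V(K)$ of vertices at pairwise distances greater than $2L$. The balls of
radius $L$ around them are disjoint, and each has at least $L$ vertices because $K$
is connected. So $|Z|\le n/L$.

Form a configuration on $V(K)$ in which the color of $(u,v)$ records the atomic
type of this pair in $K$, together with the vertices of $Z$ within distance $2L$ of
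$u$ and those within distance $2L$ of $v$. By the maximality of $Z$, each cell lies
in a ball of radius $2L$, and so has at most $h$ points. Lemma~\ref{l:trans} and
Theorem~\ref{t:cells} give
\[
\D(K)\le n/L+O(\log L)+n/8+O(n^{3/4})=n/8+o(n).
\]

In both cases $\D(K)\le n/8+o(n)$ and $m+\D(K)\le\max\{\mu(G),n/8\}+o(n)$. To
define $H$, say that the structure is a colored graph, that every component has one
of the isomorphism types occurring in $H$, and that each type occurs the correct
number of times. Lemma~\ref{l:comp} gives the required ranks.
\end{proof}

\subsection{Long clone families}

To replace $\mu(G)+o(n)$ by $\mu(G)+O(1)$, we detach the long clone families first.

\begin{lemma}\label{l:trim}
Every graph $G$ of order $n\ge8$ has a flip $H$ over a set of at most 28 vertices
with the following property. The union $H_0$ of the components of $H$ of order
greater than 7 is empty or satisfies $\mu(H_0)\le n/8$.
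\end{lemma}

\begin{proof}
Take a maximal collection of vertex-disjoint clone families of length greater than
$n/8$. Their widths sum to at most 7. In each family call one block the \emph{head}
and the other blocks \emph{ordinary}. For a vertex $u$ in an ordinary block, let
$\hat u$ be the vertex in the same position in the head of its family.

Put all head vertices into $X$. For each pair of head vertices, add one vertex that
lies outside the chosen families and is adjacent to exactly one vertex of the pair,
provided such a vertex exists. Then $|X|\le7+\binom72=28$.

For $u$ in an ordinary block and $z\notin X$, put $f(u,z)=E(\hat u,z)$. The blocks
of each family can be permuted arbitrarily by automorphisms. This gives two
identities:
\begin{enumerate}
\item[(i)] $f(u,z)=E(u,z)$ if $z$ is not in the block of $u$;
\item[(ii)] $f(u,z)=f(z,u)$ if $z$ also lies in an ordinary block.
\end{enumerate}

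We claim that $f(u,z)$ depends only on the classes of $u$ and $z$ in $\Pa(X)$. For
the second argument this holds because $\hat u\in X$. Now let $u_1$ and $u_2$ lie
in ordinary blocks and in the same class. If $z$ lies in an ordinary block, then
$f(u_1,z)=f(u_2,z)$ by (ii). Otherwise $z$ is outside the families. If
$f(u_1,z)\ne f(u_2,z)$, then $X$ contains a vertex outside the families that is
adjacent to exactly one of $\hat u_1$ and $\hat u_2$. That vertex is adjacent to
exactly one of $u_1$ and $u_2$, which is impossible. The claim follows.

So $f$ is a partial function on pairs of classes, and by (ii) it is symmetric
whenever it is defined in both orders. Complement the adjacency on those pairs of
classes where $f=1$, and delete all edges meeting $X$. By (i), no edge of the
resulting flip $H$ leaves an ordinary block. Hence $H_0$ is disjoint from the
chosen families. A clone family in $H_0$ is also a clone family in $G$. By the
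maximality of the collection, its length is at most $n/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:def}]
Let $m=\mu(G)$. The lower bound is clear if $m=1$. Otherwise take a clone family of
length $m$. Adjacency between two vertices of the family depends only on their
positions and on whether they share a block. Adjacency to an outside vertex depends
only on the position. So we can add one more block by the same rules, obtaining a
graph $G'$. Duplicator survives $m$ rounds on $G$ and $G'$ by copying moves outside
the family and matching each newly visited block with an unvisited one. Hence
$\D(G)\ge m+1$.

For the upper bound we may assume that $n\ge8$. Take $H$ and $H_0$ from
Lemma~\ref{l:trim}. If $H_0$ is non-empty, then $\D(H_0)\le n/8+o(n)$ by
Proposition~\ref{p:asym}. Let $T_1,\dots,T_q$ be the isomorphism types of the
remaining components, with multiplicities $m_1\ge\dots\ge m_q$. Note that
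$m_1\le\mu(G)$. Among colored graphs, $H$ is defined by the following statements.
\begin{enumerate}
\item[(a)] The vertices in components of order greater than 7 induce a copy of
$H_0$.
\item[(b)] Every other component has one of the types $T_1,\dots,T_q$.
\item[(c)] For each $i$, exactly $m_i$ components have type $T_i$.
\end{enumerate}
Membership in a component of order at most 7 is expressible with bounded rank. So
(a) needs rank $n/8+o(n)$. By Lemma~\ref{l:comp}, (b) needs rank $O(1)$, and the
$i$-th part of (c) needs rank $m_i+O(1)$. Lemma~\ref{l:trans} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We keep the notation of the preceding proof, with $m_2=0$ if $q\le1$. Among graphs
of order $n$, the part of (c) with $i=1$ follows from the other statements and can
be omitted. By Lemma~\ref{l:trans}, $G$ is identified with rank
\[
\max\{m_2+O(1),\ n/8+o(n)\}.
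\]
Since $n/8+o(n)\le n/4+O(1)$, it remains to bound $m_2$. We may assume that
$m_2\ge2$. Clearly $m_2(|T_1|+|T_2|)\le n$.

If $|T_i|=1$, the copies of $T_i$ are pairwise similar vertices of $G$. So if $G$
has no two similar vertices, then $|T_1|,|T_2|\ge2$ and $m_2\le n/4$. In general,
either $m_2\le n/3$ or $|T_1|=|T_2|=1$. In the latter case the copies of $T_1$ and
of $T_2$ have different colors in $H$, and neither color class is a singleton.
Hence they lie outside $X$ and have different traces on $X$. They therefore belong
to different similarity classes, and $m_2\le\sigma_2(G)$.

To see that $1/3$ is optimal, compare $mK_2\sqcup(m+2)K_1$ with
$(m+1)K_2\sqcup mK_1$. Here $n=3m+2$ and $\sigma_2=2$. Duplicator survives $m$
rounds by matching components of the same type.

For $1/4$, let $R_m$ be the graph $K_m$ with a pendant edge attached to each
vertex. For $m\ge3$, compare $R_m\sqcup R_m$ with $R_{m+1}\sqcup R_{m-1}$. These
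graphs have order $4m$ and no similar vertices. Duplicator survives $m-1$ rounds by
pairing the components and matching pendant edges within them.
\end{proof}

\section{Defining graphs of bounded degree}\label{s:deg}

For graphs of maximum degree $d$ without isolated vertices and edges, it is shown
in \cite{PVV} that $\D_1(G)\le c_dn+O(d^2)$ with
$c_d=\frac12-\frac1{10}d^{-2d-5}$. Question~5 there asks for a better constant.
Without the restriction on alternations, we can give the optimal one.

\begin{corollary}
Let $G$ have maximum degree $d\ge2$ and no isolated vertices or edges. Then
\[
\D(G)\le\max\{n/3,\ d\}+O(1),
\]
and the constant $1/3$ is optimal for every $d$. If $G$ is connected, then
$\D(G)\le\max\{d+O(1),\ n/8+o(n)\}$.
\end{corollary}

\begin{proof}
Consider a clone family of length $m\ge2$. If some edge leaves a block, then its
outer end has a neighbor in at least $m-1$ blocks, so $m\le d+1$. Otherwise each
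block is a union of components. Then $G$ is disconnected and $m\le n/3$. Both upper
bounds now follow from Theorem~\ref{t:def}. For optimality, the same theorem gives
$\D(mK_3\sqcup K_{1,d})\ge m+1$.
\end{proof}

\section{The worst case dimension of the Weisfeiler-Lehman algorithm}\label{s:wl}

We refer to the standard version of the algorithm, which refines colors using
multisets. The \emph{dimension} of $G$ is the least $k$ such that the
$k$-dimensional algorithm distinguishes $G$ from every non-isomorphic graph. By
Cai, F\"urer, and Immerman \cite[Theorem 5.2]{CFI}, the $k$-dimensional algorithm
distinguishes two graphs iff some sentence with counting quantifiers and $k+1$
variables does.

\begin{proof}[Proof of Theorem \ref{t:wl}]
The bound on $\D_\#(G)$ is part of Proposition~\ref{p:asym}. A sentence of rank $r$
can be rewritten with $r$ variables, so the dimension of $G$ is at most $\D_\#(G)$.
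\end{proof}

\section{Open questions}\label{s:open}

\noindent\textbf{1.} What is the least constant that can replace $1/8$ in Theorems
\ref{t:def} and~\ref{t:wl}? It is positive in both cases, because the graphs of
\cite{CFI} can be taken connected and of bounded degree, so that $\mu=O(1)$. Our
argument does not directly give a smaller value: if $F$ and its three linked cells
all have size 4, the gain in Lemma~\ref{l:gain} can be exactly 8.

\medskip\noindent\textbf{2.} Does Theorem~\ref{t:def} hold with a bounded number of
quantifier alternations?

\medskip\noindent\textbf{3.} The alternation in Theorem~\ref{t:exact} cannot be
dropped for $n=3$. Without it, the path on three vertices and $K_2\sqcup K_1$
require rank 3. Can it be dropped for all large $n$?

\end{document}
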